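\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\rd}{\mathbb{R}^d}
\newcommand{\e}{\varepsilon}
\newcommand{\Le}{\mathcal{L}_\varepsilon}
\newcommand{\Ae}{A^\varepsilon}
\newcommand{\be}{\mathbf{e}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title{\bf Large-Scale Rellich Estimates \\ in Periodic Elasticity by Finite Differences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give an elementary proof of Shen's large-scale Rellich estimates for systems of elasticity with bounded measurable periodic coefficients in Lipschitz domains. It covers both the Dirichlet and the Neumann problem, with body forces in the critical space $L^{2d/(d+1)}$. The proof compares a solution with its translates by periods, and uses no correctors, homogenized operator, singular integrals or nontangential maximal functions. For the Neumann problem the main step is a Korn inequality for solutions on thin boundary layers, with a constant independent of the thickness.

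\bigskip

\noindent{\it MSC2020:} 35B27, 35J57, 74B05.

\noindent{\it Keywords:} periodic coefficients; elasticity; Rellich estimates; Korn inequality; finite differences.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper gives a short proof, by energy estimates for finite differences, of the boundary layer estimates of Z.~Shen \cite[Theorems 1.1 and 1.2]{Shen}. They concern the operators
\begin{equation}
\Le=-\dv\big(A(x/\e)\nabla\big),\qquad \e>0,
\end{equation}
in $\rd$, $d\ge2$. The tensor $A=(a_{ij}^{\alpha\beta})$, $1\le i,j,\alpha,\beta\le d$, is real and measurable. With repeated indices summed, the hypotheses are
\begin{equation}\label{elasticity}
\begin{gathered}
a_{ij}^{\alpha\beta}=a_{ji}^{\beta\alpha}=a_{\alpha j}^{i\beta},\\
\kappa_1|\xi|^2\le a_{ij}^{\alpha\beta}\xi_i^\alpha\xi_j^\beta\le\kappa_2|\xi|^2
\quad\text{for all symmetric }\xi\in\mathbb{R}^{d\times d},
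\end{gathered}
\end{equation}
where $\kappa_1,\kappa_2>0$, and
\begin{equation}\label{periodicity}
A(\cdot+z)=A\quad\text{for all }z\in\mathbb{Z}^d.
\end{equation}
For a bounded Lipschitz domain $\Omega$ put $r_0=\diam(\Omega)$ and
$\Omega_r=\{x\in\Omega:\dist(x,\partial\Omega)<r\}$. We give $H^1(\partial\Omega)$ the norm
$\|\nabla_{\tan}f\|_{L^2(\partial\Omega)}+r_0^{-1}\|f\|_{L^2(\partial\Omega)}$, so that the statements below are invariant under dilation.

\begin{theorem}\label{thm-D}
Assume \eqref{elasticity}--\eqref{periodicity}, and let $\Omega\subset\rd$ be a bounded Lipschitz domain. Let $p=\frac{2d}{d+1}$, $F\in L^p(\Omega;\rd)$ and $f\in H^1(\partial\Omega;\rd)$. If $u_\e\in H^1(\Omega;\rd)$ solves $\Le(u_\e)=F$ in $\Omega$ with $u_\e=f$ on $\partial\Omega$, then
\begin{equation}\label{est-D}
\left\{\frac1r\int_{\Omega_r}|\nabla u_\e|^2\right\}^{1/2}
\le C\Big\{\|F\|_{L^p(\Omega)}+\|f\|_{H^1(\partial\Omega)}\Big\}
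\qquad\text{for }\e\le r<r_0.
\end{equation}
Here $C$ is determined by $d$, $\kappa_1$, $\kappa_2$ and the Lipschitz character of $\Omega$.
\end{theorem}

Write $e(u)=\frac12(\nabla u+(\nabla u)^T)$ for the strain, and $\mathcal{R}$ for the space of rigid displacements $x\mapsto\Theta x+b$, where $\Theta^T=-\Theta$.

\begin{theorem}\label{thm-N}
Let $A$, $\Omega$, $p$, $F$ be as in Theorem \ref{thm-D}, and let $g\in L^2(\partial\Omega;\rd)$. Suppose that $u_\e\in H^1(\Omega;\rd)$ is a weak solution of $\Le(u_\e)=F$ in $\Omega$ with conormal derivative $\partial u_\e/\partial\nu_\e=g$ on $\partial\Omega$, and that $u_\e\perp\mathcal{R}$ in $L^2(\Omega;\rd)$. Then, with $C$ as above,
\begin{equation}\label{est-N}
\left\{\frac1r\int_{\Omega_r}|\nabla u_\e|^2\right\}^{1/2}
\le C\Big\{\|F\|_{L^p(\Omega)}+\|g\|_{L^2(\partial\Omega)}\Big\}
\qquad\text{for }\e\le r<r_0.
\end{equation}
\end{theorem}

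In \cite{Shen} these estimates are inherited from the homogenized system, through an $O(\e^{1/2})$ error bound for a two-scale expansion. That bound involves correctors, dual correctors and a smoothing operator. For the homogenized system one needs Calder\'on--Zygmund estimates and the solution of the $L^2$ regularity and Neumann problems of elastostatics in Lipschitz domains \cite{DKV,Verchota}. The latter rests on layer potentials and the Coifman--McIntosh--Meyer theorem \cite{CMM}.

The other known approach to large-scale Rellich estimates is the earlier one of Kenig and Shen \cite{KS1,KS2}; the two are compared in \cite[Section 2.3]{SZ}. It replaces the derivative in the Rellich identity by a difference across one period. This gives \eqref{est-D} and \eqref{est-N} when $F=0$ and the symmetric tensor $A$ is coercive on \emph{all} matrices. The case $F=0$ of Theorem \ref{thm-D} can be brought into that setting by adding a null Lagrangian, as in \cite[Section 2]{GSS}, but this changes the Neumann condition. Both \cite{Shen} and \cite{GSS} name the lack of a uniform Korn inequality on boundary layers as the obstacle to using differences for elasticity.

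We start from the Kenig--Shen identity and supply the two ingredients needed to reach the full theorems. The first is a particular solution of $\Le(v)=F$ that obeys the layer estimate for the critical exponent $p$. The second is the missing Korn inequality, which holds for solutions regardless of boundary conditions.

\begin{theorem}\label{thm-K}
Let $A$ and $\Omega$ be as in Theorem \ref{thm-D}. If $u\in H^1(\Omega;\rd)$ and $\Le(u)=0$ in $\Omega$, then, with $C$ as above,
\begin{equation}\label{est-K}
\int_{\Omega_r}|\nabla u|^2\le C\int_{\Omega_{Cr}}|e(u)|^2+\frac{Cr}{r_0}\int_\Omega|\nabla u|^2
\qquad\text{for }\e\le r<r_0.
\end{equation}
\end{theorem}

Korn inequalities on $\partial\Omega$ itself go back to \cite{DKV,Verchota} for constant coefficients. They were extended to H\"older coefficients in \cite{GSS}, by means of square functions and nontangential maximal functions. Our argument is easiest to describe for constant coefficients above a Lipschitz graph. Write $u=\partial_dU$ and consider the fields $V_k=\partial_kU$, which are analogous to the conjugate harmonic functions of Stein and Weiss \cite{SW}. A Rellich identity, together with $\partial_dV_k=\partial_ku$, bounds $\|e(V_k)\|^2$ by $C\|e(u)\|\,\|\nabla V_k\|$, with norms in $L^2$ of the boundary. Since $\partial_jV_k=\partial_kV_j$, the strains of the $V_k$ together determine their gradients pointwise. Hence $e(u)$ controls every $\nabla V_k$, including $\nabla V_d=\nabla u$. Each step has a counterpart for differences along periods.

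Apart from basic facts about Sobolev spaces, the only results we quote are the two classical Korn inequalities and the Hardy--Littlewood maximal theorem. We do not revisit the convergence rates or the estimates in $C^1$ and $C^{1,\alpha}$ domains that are also proved in \cite{Shen}. Our proof needs exact periodicity, whereas the method of \cite{Shen} also applies to classes of almost-periodic coefficients \cite{Zhuge}.

Section 2 fixes local coordinates and records the difference identity. Section 3 deals with the body force, and Theorem \ref{thm-D} follows in Section 4. Theorems \ref{thm-K} and \ref{thm-N} are proved in Sections 5 and 6.

We write $\|\cdot\|_E$ for the norm of $L^2(E)$, $\fint_E$ for the mean over $E$, $B_\rho=B(0,\rho)$, and $\be_1,\dots,\be_d$ for the coordinate vectors. The derivative of $u$ along $h$ is $(\nabla u)h$. Constants $C,c>0$ have the dependence stated in Theorem \ref{thm-D}. From now on all sums are written out.

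\section{Preliminaries}

Put $\Ae=A(\cdot/\e)$ and $W(u)=\Ae\nabla u\cdot\nabla u$. By \eqref{elasticity}, $\Ae$ is a symmetric operator on matrices that annihilates the skew ones, and
\[
\kappa_1|e(u)|^2\le W(u)\le\kappa_2|e(u)|^2,\qquad |\Ae\nabla u|^2\le\kappa_2W(u).
\]
Korn's first inequality is $\|\nabla u\|_{\rd}\le\sqrt2\,\|e(u)\|_{\rd}$ for $u\in H^1(\rd;\rd)$. Applied to $\eta u$ with $\eta\in C_0^\infty(\rd)$, it gives
\begin{equation}\label{Korn-1}
\int\eta^2|\nabla u|^2\le C\int\eta^2W(u)+C\int|\nabla\eta|^2|u|^2.
\end{equation}
If $\Le(u)=0$ in $B_{2\rho}$, testing with $\eta^2u$ then yields Caccioppoli's inequality $\|\nabla u\|_{B_\rho}\le C\rho^{-1}\|u\|_{B_{2\rho}}$. Korn's second inequality states that, in a bounded Lipschitz domain $T$,
\begin{equation}\label{Korn-2}
\|\nabla u\|_T\le C_T\|e(u)\|_T\quad\text{if }u\in H^1(T;\rd)\text{ and }u\perp\mathcal{R}\text{ in }L^2(T;\rd),
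\end{equation}
where $C_T$ depends only on $d$ and the Lipschitz character of $T$ (see \cite[Chapter I]{OSY} and \cite{ADM}).

\medskip
\noindent{\bf Local coordinates.}
After a dilation, $\partial\Omega$ is covered by $N_0$ balls $B(z,1/2)$, $z\in\partial\Omega$, each with an orthonormal coordinate system centered at $z$ in which
\[
\Omega\cap B_{10M}=D\cap B_{10M},\qquad D=\{x:t(x)>0\},\qquad t(x)=x_d-\psi(x').
\]
Here $\psi(0)=0$, $\|\nabla\psi\|_\infty\le M$, and the positive integers $M$, $N_0$ are controlled by the Lipschitz character. In particular $1\le r_0\le C$. We call these systems \emph{charts}. Displacements are rotated together with the variables, which preserves \eqref{elasticity}.

As in \cite{KS1}, we may arrange that in every chart $\Ae$ is $N\e\mathbb{Z}^d$-periodic, for an integer $N=N(d,M)$. Indeed, $D$ is stable under adding the cone $\{x_d\ge M|x'|\}$, so it is the region above a $2M$-Lipschitz graph in every frame within $c(d,M)$ of the given one. Rational matrices are dense in the compact group $O(d)$, as one sees by approximating reflections. Hence finitely many rational frames suffice, and we let $N$ be a common denominator. Refining the cover and dilating again restores the normalization above, with $M$ doubled.

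Call $r>0$ \emph{admissible} if it is an integer multiple of $N\e$ and $r\le1/(10M)$. Every vector of $r\mathbb{Z}^d$ is then a period of $\Ae$. In each chart let
\[
S_\rho=\{x\in\rd:0<t(x)<\rho\},
\]
so that $S_\rho\cap\{|x'|<3\}\subset\Omega_\rho$ for $\rho\le1$. Fix $\eta\in C_0^\infty(B_2)$ with $0\le\eta\le1$ and $\eta=1$ on $B_1$.

The quantity to be estimated is the seminorm
\[
[u]=\sup_{\rho\ge\e}\ \rho^{-1/2}\|\nabla u\|_{\Omega_\rho},
\]
which is finite on $H^1(\Omega;\rd)$. Given $\rho\ge\e$, let $r$ be the least multiple of $N\e$ with $r\ge2M\rho$. Then $r\le C\rho$. If $r$ is not admissible, then $\rho\ge c$. If it is, then, since $t$ is $2M$-Lipschitz,
\begin{equation}\label{cover}
\Omega_\rho\subset\bigcup_{\text{charts}}(S_r\cap B_1).
\end{equation}
Consequently, with the supremum taken over all charts and admissible $r$ (and read as zero if there are none),
\begin{equation}\label{reduce}
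[u]^2\le C\|\nabla u\|_\Omega^2+C\sup\frac1r\int_{S_r\cap B_1}|\nabla u|^2.
\end{equation}

The Sobolev and trace inequalities for $W^{1,1}(\Omega)$, applied to $|\zeta|^2$, give
\begin{equation}\label{trace}
\|\zeta\|_{L^{p'}(\Omega)}^2+\|\zeta\|_{L^2(\partial\Omega)}^2\le C\|\zeta\|_\Omega\|\zeta\|_{H^1(\Omega)},
\qquad p'=\tfrac{2d}{d-1}.
\end{equation}
With Korn's inequalities this yields the usual energy estimates: $\|u_\e\|_{H^1(\Omega)}$ is bounded by the right side of \eqref{est-D} in Theorem \ref{thm-D}, and by that of \eqref{est-N} in Theorem \ref{thm-N}.

\medskip
\noindent{\bf Differences.}
Let $Q_hu(x)=u(x+h)-u(x)$. Integration along segments shows that
\begin{equation}\label{segment}
\|Q_hu\|_E\le|h|\,\|\nabla u\|_{E'}\quad\text{if }E+\tau h\subset E'\text{ for }0\le\tau\le1.
\end{equation}
If $h$ is a period of $\Ae$, then $Q_h$ commutes with $\Le$, and expanding the square gives
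\begin{equation}\label{square}
Q_h\big(W(u)\big)=2\Ae\nabla u\cdot\nabla Q_hu+W(Q_hu).
\end{equation}
The following lemma is a localized form of \cite[Lemma 3.1]{KS1}.

\begin{lemma}\label{lemma-identity}
Let $\mathcal{O}=\rd$ or $\mathcal{O}=D$. Let $h$ be a period of $\Ae$ with $|h|\le1$ and $\mathcal{O}+\tau h\subset\mathcal{O}$ for $0\le\tau\le1$. Then, for $u\in H^1(\mathcal{O}\cap B_3;\rd)$,
\begin{equation}\label{identity}
\int_{\mathcal{O}\setminus(\mathcal{O}+h)}\eta^2W(u)+\int_{\mathcal{O}}\eta^2W(Q_hu)
\le-2\int_{\mathcal{O}}\Ae\nabla u\cdot\nabla(\eta^2Q_hu)+C|h|\,\|\nabla u\|_{\mathcal{O}\cap B_3}^2.
\end{equation}
\end{lemma}

\begin{proof}
Integrate \eqref{square} against $\eta^2$ over $\mathcal{O}$, and substitute
\begin{gather*}
\int_{\mathcal{O}}\eta^2Q_h\big(W(u)\big)=-\int_{\mathcal{O}\setminus(\mathcal{O}+h)}\eta^2W(u)+\int_{\mathcal{O}+h}Q_{-h}(\eta^2)\,W(u),\\
\eta^2\nabla Q_hu=\nabla(\eta^2Q_hu)-Q_hu\otimes\nabla(\eta^2).
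\end{gather*}
The last term in each line contributes at most $C|h|\,\|\nabla u\|^2_{\mathcal{O}\cap B_3}$, by $|Q_{-h}(\eta^2)|\le C|h|$ and by \eqref{segment}, respectively.
\end{proof}

\section{Interior estimates and the body force}

We work in a chart, with $r$ admissible. The first lemma is the large-scale Lipschitz estimate of Avellaneda and Lin \cite{AL}. Proving it by iterated differences is an idea of Moser and Struwe \cite{MS}; see also \cite{AKS,Shen-contrast}.

\begin{lemma}\label{lemma-interior}
If $\rho\ge r$ and $u\in H^1(B(x,\rho);\rd)$ solves $\Le(u)=0$, then
\[
\fint_{B(x,r)}|\nabla u|^2\le C\fint_{B(x,\rho)}|\nabla u|^2.
\]
\end{lemma}

\begin{proof}
Translate and rescale so that $x=0$ and $r=1$. Put $\ell=3^{-d}\rho$. The claim is trivial unless $\ell\ge d$. If $z$ is a solution in $B_{3a}$ and $a\ge1$, then $Q_{\be_i}z$ is a solution in $B_{2a}$. Caccioppoli's inequality and \eqref{segment} give $\|\nabla Q_{\be_i}z\|_{B_a}\le Ca^{-1}\|\nabla z\|_{B_{3a}}$. By iteration,
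\begin{equation}\label{iterated}
\ell^{|\gamma|}\|Q^\gamma\nabla u\|_{B_\ell}\le C\|\nabla u\|_{B_\rho}
\quad\text{for }Q^\gamma=Q_{\be_1}^{\gamma_1}\cdots Q_{\be_d}^{\gamma_d},\quad\gamma\in\{0,1\}^d.
\end{equation}
Let $n=\lfloor\ell/d\rfloor$. Any sequence satisfies $|b_0|\le\frac1n\sum_{k=0}^{n-1}\big(|b_k|+n|b_{k+1}-b_k|\big)$. Using this in each coordinate direction, and then the Cauchy inequality, we get
\[
|\nabla u(y)|^2\le\frac{2^d}{n^d}\sum_{k\in\{0,\dots,n-1\}^d}\ \sum_{\gamma\in\{0,1\}^d}n^{2|\gamma|}\,|Q^\gamma\nabla u(y+k)|^2.
\]
Integrate over $y\in B_1$. The balls $B_1+k$ lie in $B_\ell$ and have bounded overlap, so \eqref{iterated} finishes the proof.
\end{proof}

The next proof combines a dyadic comparison, familiar from gradient potential estimates (see e.g.\ \cite{DM}), with Hedberg's way of splitting a potential \cite{Hedberg}.

\begin{lemma}\label{lemma-force}
For $F\in L^p(\Omega;\rd)$, $p=\frac{2d}{d+1}$, there is $v\in H^1(\Omega;\rd)$ with $\Le(v)=F$ in $\Omega$ and
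\[
\|v\|_{H^1(\Omega)}+[v]\le C\|F\|_{L^p(\Omega)}.
\]
\end{lemma}

\begin{proof}
Extend $F$ by zero and assume $\|F\|_{L^p}=1$. Fix an exponent $s$ with $\frac{2d}{d+2}<s<p$. For a ball $B$ of radius $\rho$, let $v_B\in H_0^1(B;\rd)$ solve $\Le(v_B)=F$ in $B$. By Korn's first inequality and the Sobolev inequality,
\begin{equation}\label{ball}
\left(\fint_B|\nabla v_B|^2\right)^{1/2}\le C\rho\left(\fint_B|F|^s\right)^{1/s}.
\end{equation}
We take $v=v_{B^*}$, where $B^*$ has radius $r_0+3$ and center in $\Omega$. Thus $\|v\|_{H^1(B^*)}\le C$.

Fix a chart, an admissible $r$ and $x\in B_2$. Let $\rho_j=2^jr$ for $0\le j\le J$, where $\frac12<\rho_J\le1$, and let $v_j=v_{B(x,\rho_j)}$. On $B(x,r)$,
\[
v=v_0+\sum_{j=0}^{J-1}(v_{j+1}-v_j)+(v-v_J).
\]
Here $\Le(v_{j+1}-v_j)=0$ in $B(x,\rho_j)$ and $\Le(v-v_J)=0$ in $B(x,\rho_J)$. Lemma \ref{lemma-interior} and \eqref{ball} therefore give
\[
\left(\fint_{B(x,r)}|\nabla v|^2\right)^{1/2}\le C+C\sum_{j=0}^J\lambda_j,
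\qquad\lambda_j=\rho_j\left(\fint_{B(x,\rho_j)}|F|^s\right)^{1/s}.
\]

Put $\phi(y')=\|F(y',\cdot)\|_{L^p(\mathbb{R})}$ and $m=(\mathcal{M}(\phi^s))^{1/s}$, where $\mathcal{M}$ is the Hardy--Littlewood maximal operator on $\mathbb{R}^{d-1}$. Since $\mathcal{M}$ is bounded on $L^{p/s}$, we have $\int m^p\le C$. H\"older's inequality, applied either in the last variable alone or in all variables, shows that
\[
\lambda_j\le C\min\Big\{\rho_j^{1-\frac1p}\,m(x'),\ \rho_j^{1-\frac dp}\Big\}.
\]
The two exponents are $\frac{d-1}{2d}>0$ and $-\frac{d-1}{2}<0$. At the radius $m(x')^{-p/(d-1)}$ both entries equal $m(x')^{p/2}$. Summing a geometric series on each side of this radius, we obtain
\[
\fint_{B(x,r)}|\nabla v|^2\le C\big(1+m(x')^p\big).
\]
Integrate this over $\{x\in B_2:|t(x)|<3Mr\}$. That set contains $B(y,r)$ for every $y\in S_r\cap B_1$, so Fubini's theorem gives $\int_{S_r\cap B_1}|\nabla v|^2\le Cr$. By \eqref{reduce}, $[v]\le C$.
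\end{proof}

\section{Proof of Theorem \ref{thm-D}}

Normalize so that $\|F\|_{L^p(\Omega)}+\|f\|_{H^1(\partial\Omega)}=1$. Let $v$ be given by Lemma \ref{lemma-force} and put $u=u_\e-v$. Then $\Le(u)=0$ in $\Omega$, $u=f-v$ on $\partial\Omega$, and $\|\nabla u\|_\Omega\le C$. It suffices to show that $[u]\le C$.

Fix a chart and an admissible $r$. We extend the boundary values of $u$ periodically in $x_d$ by setting
\[
\Phi(x)=f\big(x',\psi(x')\big)-v\big(x',\psi(x')+\dist(t(x),r\mathbb{Z})\big),\qquad|x'|<3.
\]
In the bi-Lipschitz coordinates $(x',t)$, the second term is obtained from $v|_{\{0<t<r/2\}}$ by repeated even reflection. Hence $\Phi\in H^1(B_3;\rd)$, $\Phi(\cdot+r\be_d)=\Phi$, and $\Phi=u$ on $\partial D\cap B_3$. Moreover,
\begin{equation}\label{Phi}
\int_{S_r\cap\{|x'|<3\}}|\nabla\Phi|^2\le Cr\int_{\partial\Omega}|\nabla_{\tan}f|^2+C\int_{\Omega_r}|\nabla v|^2\le Cr.
\end{equation}
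Since $B_3$ meets at most $C/r$ of the layers $S_r+nr\be_d$, $n\in\mathbb{Z}$, we also have $\|\nabla\Phi\|_{B_3}\le C$. Define $\tilde u=u$ in $B_3\cap D$ and $\tilde u=\Phi$ in $B_3\setminus D$. The traces agree, so $\tilde u\in H^1(B_3;\rd)$ and $\|\nabla\tilde u\|_{B_3}\le C$.

Let $h=-r\be_d$. The periodicity of $\Phi$ gives
\[
Q_h\tilde u=0\quad\text{in }B_2\setminus D,\qquad\quad Q_h\tilde u=\Phi-u\quad\text{in }B_2\cap S_r.
\]
By the first relation, $\eta^2Q_h\tilde u\in H_0^1(\Omega;\rd)$. Apply Lemma \ref{lemma-identity} to $\tilde u$ with $\mathcal{O}=\rd$. The integral on the right of \eqref{identity} vanishes because $\Le(u)=0$, and so $\int\eta^2W(Q_h\tilde u)\le Cr$. By the second relation, \eqref{Korn-1} and \eqref{segment},
\[
\int_{S_r\cap B_1}|\nabla\Phi-\nabla u|^2\le\int\eta^2|\nabla Q_h\tilde u|^2\le Cr+Cr^2.
\]
Together with \eqref{Phi} this gives $\int_{S_r\cap B_1}|\nabla u|^2\le Cr$, and \eqref{reduce} yields $[u]\le C$. \qed

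\section{Korn inequality on boundary layers}

Fix a chart and an admissible $r$. We use a basis of periods that point into $D$, and one longer vertical period $h$:
\[
h_k=r(\be_k+M\be_d)\quad(k<d),\qquad h_d=r\be_d,\qquad h=R\be_d,\quad R=3Mr.
\]
Write $Q_k=Q_{h_k}$. For $0\le\tau\le1$ we have $0\le t(x+\tau h_k)-t(x)\le2Mr$, and therefore
\begin{equation}\label{geometry}
D+\tau h_k\subset D,\qquad S_r+\tau h_k\subset S_R,\qquad D\setminus(D+h_k)\subset S_R.
\end{equation}
Let $\theta=\max\{1-t/r,0\}$ on $\overline D$. This cutoff equals $1$ on $\partial D$, vanishes for $t\ge r$, and satisfies $|\nabla\theta|\le C/r$. The next two lemmas use only that $\psi$ is $M$-Lipschitz, so they hold equally for the vertical translates of $D$.

The first lemma is a discrete form of the classical fact that $\nabla^2U$ is a linear function of $\nabla e(U)$.

\begin{lemma}\label{lemma-strain}
Let $U\in H^1(D;\rd)$ and $V_k=Q_kU$. Then
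\[
\sum_{k=1}^d\|\nabla V_k\|_{S_R}^2\le C\sum_{k=1}^d\|e(V_k)\|_{S_R}^2.
\]
\end{lemma}

\begin{proof}
Tile $\mathbb{R}^{d-1}$ by cubes $I$ of side $R$. It is enough to prove the inequality on each $T=S_R\cap\{x'\in I\}$. The Lipschitz character of $T$ depends only on $d$ and $M$. Put $E=\sum_k\|e(V_k)\|_T$. By \eqref{Korn-2} there are skew matrices $\Theta_k$ with $\|\nabla V_k-\Theta_k\|_T\le CE$. It remains to show that $r^{d/2}|\Theta_k|\le CE$.

Let $T_0=S_r\cap\{x'\in I_0\}$, where $I_0$ is the cube of side $r$ concentric with $I$. Then $|T_0|=r^d$, and $T_0+\tau h_j\subset T$ for $0\le\tau\le1$. Applying \eqref{segment} to $V_k-\Theta_kx$ gives $\|Q_jV_k-\Theta_kh_j\|_{T_0}\le CrE$. Since $Q_jV_k=Q_kV_j$, the vectors $\delta_{kj}=\Theta_kh_j-\Theta_jh_k$ satisfy $r^{d/2}|\delta_{kj}|\le CrE$. Because the $\Theta_k$ are skew,
\[
2\,\Theta_kh_j\cdot h_l=\delta_{kj}\cdot h_l-\delta_{jl}\cdot h_k+\delta_{lk}\cdot h_j.
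\]
The vectors $h_j/r$ form a basis that depends only on $d$ and $M$, so $r^{d/2}|\Theta_k|\le CE$.
\end{proof}

\begin{lemma}\label{lemma-parts}
Let $V\in H^1(D;\rd)$ and $\sigma\in L^2(D;\mathbb{R}^{d\times d})$, with $\dv\sigma\in L^2(D;\rd)$. Then, for each $k$,
\[
\Big|\int_D\nabla V\cdot Q_k\sigma\Big|\le C\|\sigma\|_{S_R}\|\nabla V\|_{S_R}+Cr\|\dv\sigma\|_D\|\nabla V\|_D.
\]
\end{lemma}

\begin{proof}
Put $\sigma_k=\sigma(\cdot+h_k)$ and $\varphi=Q_kV$. Integrating the product rule
$Q_k(\nabla V\cdot\sigma)=\nabla V\cdot Q_k\sigma+\nabla\varphi\cdot\sigma_k$ over $D$, we find
\[
-\int_D\nabla V\cdot Q_k\sigma=\int_{D\setminus(D+h_k)}\nabla V\cdot\sigma+\int_{S_r}\nabla(\theta\varphi)\cdot\sigma_k+\int_D\nabla\big((1-\theta)\varphi\big)\cdot\sigma_k.
\]
By \eqref{geometry} and \eqref{segment},
\[
\|\sigma_k\|_{S_r}\le\|\sigma\|_{S_R},\qquad
\|\nabla(\theta\varphi)\|_{S_r}\le\|\nabla\varphi\|_{S_r}+Cr^{-1}\|\varphi\|_{S_r}\le C\|\nabla V\|_{S_R}.
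\]
So the first two integrals on the right are bounded by $C\|\sigma\|_{S_R}\|\nabla V\|_{S_R}$. In the third, $(1-\theta)\varphi\in H_0^1(D;\rd)$. Integration by parts bounds it by $\|\varphi\|_D\|\dv\sigma\|_D$, and $\|\varphi\|_D\le Cr\|\nabla V\|_D$.
\end{proof}

We can now prove the local form of Theorem \ref{thm-K}.

\begin{lemma}\label{lemma-Korn}
If $u\in H^1(\Omega;\rd)$ and $\Le(u)=0$ in $\Omega$, then
\[
\int_{S_r\cap B_1}|\nabla u|^2\le C\int_{S_R}\eta^2W(u)+Cr\|u\|_{H^1(\Omega)}^2.
\]
\end{lemma}

\begin{proof}
Assume $\|u\|_{H^1(\Omega)}=1$. On $D$ define
\[
w=\eta u,\qquad\sigma=\eta\Ae\nabla u,\qquad G=u\otimes\nabla\eta,
\]
all three being zero outside $B_2$. Then $\Ae\nabla w=\sigma+\Ae G$. The equation gives $\dv\sigma=(\Ae\nabla u)\nabla\eta$, so that
\begin{equation}\label{sigma}
\|\sigma\|_D+\|\dv\sigma\|_D\le C,\qquad\|Q_kG\|_D\le Cr\|\nabla G\|_D\le Cr.
\end{equation}
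We take a discrete vertical primitive of $w$, and its differences:
\[
U=-\sum_{n\ge0}w(\cdot+nh),\qquad V_k=Q_kU.
\]
Since $w$ vanishes for $t\ge4M$, the sum is finite on $D$. The functions $U$ and $V_k$ belong to $H^1(D;\rd)$ and also vanish for $t\ge4M$. By construction,
\[
Q_hU=w,\qquad Q_hV_k=Q_kw.
\]

For $n\ge0$ let $D_n=D+nh$ and $\Sigma_n=S_R+nh$, and put
\[
X_n^2=\sum_{k=1}^d\|\nabla V_k\|_{\Sigma_n}^2,\qquad X^2=\sum_{n\ge0}X_n^2=\sum_{k=1}^d\|\nabla V_k\|_D^2<\infty.
\]
Integrate \eqref{square} for $V_k$ over $D_n$, and drop the nonnegative term $W(Q_hV_k)$. As $\Ae$ is symmetric and $h_k$ is a period, this gives
\[
\begin{aligned}
\int_{\Sigma_n}W(V_k)=-\int_{D_n}Q_h\big(W(V_k)\big)
&\le-2\int_{D_n}\Ae\nabla V_k\cdot\nabla Q_kw\\
&=-2\int_{D_n}\nabla V_k\cdot\big(Q_k\sigma+\Ae Q_kG\big).
\end{aligned}
\]
Sum over $k$. Use Lemma \ref{lemma-strain} on the left and Lemma \ref{lemma-parts} on the right, both in $D_n$. In view of \eqref{sigma}, we get $X_n^2\le C\|\sigma\|_{\Sigma_n}X_n+CrX$, and hence
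\begin{equation}\label{Xn}
X_n^2\le C\|\sigma\|_{\Sigma_n}^2+CrX.
\end{equation}
At most $C/r$ of the $X_n$ are nonzero. Summing \eqref{Xn} over these $n$ gives $X^2\le C+CX$, so $X\le C$. The case $n=0$ of \eqref{Xn} now reads
\[
X_0^2\le C\|\sigma\|_{S_R}^2+Cr\le C\int_{S_R}\eta^2W(u)+Cr.
\]
Finally, $w=Q_hU=\sum_{j=0}^{3M-1}V_d(\cdot+jr\be_d)$, so $\|\nabla w\|_{S_r}\le CX_0$. Since $w=u$ in $D\cap B_1$, the lemma follows.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm-K}]
Subtract a constant from $u$, so that $\|u\|_{H^1(\Omega)}\le C\|\nabla u\|_\Omega$. For layers of thickness at least $c$ there is nothing to prove. For thinner layers, combine \eqref{cover} with Lemma \ref{lemma-Korn} and the bound $W(u)\le\kappa_2|e(u)|^2$.
\end{proof}

\section{Proof of Theorem \ref{thm-N}}

Normalize so that $\|F\|_{L^p(\Omega)}+\|g\|_{L^2(\partial\Omega)}=1$. Again let $u=u_\e-v$, with $v$ from Lemma \ref{lemma-force}. Then $\Le(u)=0$ in $\Omega$ and $\|u\|_{H^1(\Omega)}\le C$. The weak form of the Neumann problem gives
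\begin{equation}\label{weak}
\int_\Omega\Ae\nabla u\cdot\nabla\zeta=\int_{\partial\Omega}g\cdot\zeta+\int_\Omega F\cdot\zeta-\int_\Omega\Ae\nabla v\cdot\nabla\zeta
\qquad\text{for }\zeta\in H^1(\Omega;\rd).
\end{equation}

Fix a chart and an admissible $r$, and let $R$, $h$, $\theta$ be as in Section 5. Take $\zeta=\theta\eta^2Q_hu$. It vanishes in $\Omega\setminus\Omega_r$, and by \eqref{segment},
\[
\|\nabla\zeta\|_\Omega+r^{-1}\|\zeta\|_\Omega\le C\|\nabla u\|_{\Omega_{R+r}}\le Cr^{1/2}[u].
\]
By \eqref{trace}, the first two terms on the right of \eqref{weak} are bounded by $Cr[u]$. So is the third, because $\|\nabla v\|_{\Omega_r}\le Cr^{1/2}$. Since $\eta^2Q_hu-\zeta\in H_0^1(\Omega;\rd)$ and $\Le(u)=0$, it follows that
\[
\Big|\int_\Omega\Ae\nabla u\cdot\nabla(\eta^2Q_hu)\Big|=\Big|\int_\Omega\Ae\nabla u\cdot\nabla\zeta\Big|\le Cr[u].
\]
Lemma \ref{lemma-Korn}, followed by Lemma \ref{lemma-identity} with $\mathcal{O}=D$, now yields
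\[
\int_{S_r\cap B_1}|\nabla u|^2\le C\int_{S_R}\eta^2W(u)+Cr\le Cr\big([u]+1\big).
\]
By \eqref{reduce}, $[u]^2\le C([u]+1)$. As $[u]$ is finite, $[u]\le C$. Hence $[u_\e]\le[u]+[v]\le C$, which is \eqref{est-N}. \qed

\end{document}
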